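\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\inv}{\mathit{inv}}
\newcommand{\sor}{\mathit{sor}}
\newcommand{\nmin}{\mathit{nmin}}
\newcommand{\nmax}{\mathit{nmax}}
\newcommand{\Lmap}{\mathrm{Lmap_B}}
\newcommand{\Rmil}{\mathrm{Rmil_B}}
\newcommand{\Cyc}{\mathrm{Cyc_B}}
\newcommand{\SE}{\mathrm{SE}^{\mathrm B}_n}
\newcommand{\code}[1]{\textrm{\upshape #1-code}}

\begin{document}

\begin{center}
{\large\bf The Sorting Index and Prefix Maxima}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chen, Gong and Guo showed that a signed version of the Foata--Han bijection
carries $(\inv_B,\Lmap,\Rmil)$ to $(\sor_B,\Lmap,\Cyc)$, and they found a
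second bijection which carries $(\inv_D,\nmin_D)$ to $(\sor_D,\tilde l'_D)$.
We give short proofs of both theorems, for the same bijections. In the A-code
and in the B-code alike, the last entry of absolute value at most $p$ locates
the largest of the first $p$ letters. This follows in a few lines from the
definitions, and it replaces the case-by-case inductions of earlier proofs.
We then deduce type $D$ from type $B$ by showing that the codes of the two
types differ only in the signs of the entries $\pm1$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proofs of the equidistribution
theorems of Chen, Gong and Guo \cite{CGG} for the sorting index. This
statistic was defined by Petersen \cite{Petersen}; see also Wilson
\cite{Wilson}. A permutation $\sigma$ of $[n]=\{1,\ldots,n\}$ can be written
in exactly one way as
\[
\sigma=(b_1,1)(b_2,2)\cdots(b_n,n),\qquad 1\le b_k\le k,
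\]
where $(k,k)$ is the identity, and its sorting index is
$\sor(\sigma)=\sum_k(k-b_k)$.

Petersen proved that the sorting index and the number of cycles have the same
joint distribution as the numbers of inversions and of right-to-left minima,
and he asked for a bijection. Chen, Gong and Guo recognized
$(b_1,\ldots,b_n)$ as the B-code of Foata and Han \cite{FH}. They concluded
that the Foata--Han map $\phi$, which sends the permutation with a given
A-code to the permutation with that B-code, answers the question.

For the group $B_n$ of signed permutations, they extended $\phi$ to a
bijection $\psi$. Their main theorem \cite[Theorem 3.7]{CGG} states that
\[
(\inv_B,\Lmap,\Rmil)\,\sigma=(\sor_B,\Lmap,\Cyc)\,\psi(\sigma),
\]
where the set-valued statistics record left-to-right maxima, right-to-left
minima and balanced cycles. Most of the work goes into recovering $\Lmap$
and $\Cyc$ from the B-code. This is done by induction on $n$, and the step for
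$\Lmap$ has four cases, three of which split again. Eu, Lo and Wong
\cite[Lemma 2.2]{ELW1} gave an induction with three cases which carries more
statistics, and in \cite{ELW2} they treated colored permutations.
Poznanovi\'c \cite{Poz} used matchings and weighted Dyck paths to obtain
equidistributions on Ferrers boards.

We shall not follow any statistic through an induction. Instead, we fix a
place $p$ and ask which of the first $p$ letters has the largest absolute
value. Both codes answer by the same rule: if $c_m$ is the last entry with
$|c_m|\le p$, then that letter is $\pm m$, and $c_m$ gives its place and its
sign (Lemma \ref{key}). Hence $\psi$ preserves $\Lmap$. The other statistics
are read off from the codes one entry at a time.

For the group $D_n$, Chen, Gong and Guo constructed a bijection $\rho$ from
two further codes and proved that it carries $(\inv_D,\nmin_D)$ to
$(\sor_D,\tilde l'_D)$ \cite[Theorems 4.2 and 4.6]{CGG}. They used an
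auxiliary co-sorting index, a rewriting argument for products of generators
and, for the generating functions, two factorizations in the group algebra.
We shall see that the two further codes are the A-code and the B-code up to
the signs of the entries $\pm1$, and that these signs do not affect the
statistics. Together with a dimension count, this reduces type $D$ to
type~$B$.

The codes, the bijections and the theorems are those of \cite{FH,CGG}, as are
the factorization \eqref{fact} and the formulas for the statistics in terms
of the codes. We prove all of them here. Our contribution is the direct
argument for Lemma \ref{key} and the reduction in Section 4. Related
observations occur in \cite{Poz}, where the last small entry of a code is used
to find a nested arc of a matching, and in \cite[proof of Lemma 4.1]{ELW1},
where the inversion codes of types $B$ and $D$ are seen to agree in absolute
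value. The dimension count is the easy half of Carter's lemma on reflection
length \cite{Carter}.

\section{The codes of Foata and Han}

In this section, we recall the two codes in their signed form and prove the
lemma on prefix maxima.

Let $I_k=\{\pm1,\ldots,\pm k\}$ and $\bar i=-i$. The group $B_n$ consists of
the permutations $\sigma$ of $I_n$ with $\sigma(-i)=-\sigma(i)$, multiplied
from right to left. We write $\sigma$ as the word $\sigma_1\cdots\sigma_n$,
where $\sigma_i=\sigma(i)$, and we identify $B_{n-1}$ with the subgroup fixing
$n$. The \emph{size} of a letter is its absolute value. Note that
$\sigma^{-1}(k)$ is the place of the letter of size $k$, taken with the sign
of that letter. For $c\in I_k$, let $(c,k)$ exchange $c$ with $k$ and $\bar c$
with $\bar k$. Thus $(k,k)$ is the identity; the other elements $(c,k)$ are
the \emph{reflections}.

Each code of $\sigma\in B_n$ lies in the set
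$\SE=I_1\times\cdots\times I_n$.
\begin{itemize}
\item In the \emph{A-code} $(a_1,\ldots,a_n)$, the entry $a_k$ is the place of
the letter of size $k$ in the subword of letters of size at most $k$, taken
with the sign of that letter. This is the signed Lehmer code of
$\sigma^{-1}$.
\item In the \emph{B-code} $(b_1,\ldots,b_n)$, the entry $b_k$ is the first
term of the sequence
\begin{equation}\label{search}
\sigma^{-1}(k),\ \sigma^{-2}(k),\ \sigma^{-3}(k),\ \ldots
\end{equation}
that lies in $I_k$.
\end{itemize}
Let $\alpha(\sigma)\in B_{n-1}$ be obtained by deleting the letter of size $n$
from the word $\sigma$. Let $\beta(\sigma)\in B_{n-1}$ be obtained by deleting
$n$ and $\bar n$ from the cycles of $\sigma$ on $I_n$. By the definitions,
$a_n=b_n=\sigma^{-1}(n)$, and the first $n-1$ entries of the two codes form
the A-code of $\alpha(\sigma)$ and the B-code of $\beta(\sigma)$,
respectively.

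\begin{prop}\label{codes}
Both codes are bijections from $B_n$ to $\SE$. The B-code of $\sigma$ is the
unique $b\in\SE$ such that
\begin{equation}\label{fact}
\sigma=(b_1,1)(b_2,2)\cdots(b_n,n).
\end{equation}
\end{prop}

\begin{proof}
We have
\begin{equation}\label{beta}
\beta(\sigma)=\sigma\,(b_n,n).
\end{equation}
Indeed, both sides fix $n$. If $b_n=\pm n$, both agree with $\sigma$ on
$I_{n-1}$. Otherwise both send $\pm b_n$ to $\pm\sigma(n)$ and agree with
$\sigma$ on the rest of $I_{n-1}$. Iterating \eqref{beta} gives \eqref{fact},
so the B-code determines $\sigma$. So does the A-code, which tells us how to
insert the letters in order of size. Since $|B_n|=2^nn!=|\SE|$, both codes are
bijections, and distinct elements of $\SE$ give distinct products
\eqref{fact}.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemm}\label{key}
Let $c$ be either the A-code or the B-code of $\sigma\in B_n$. Let $p\in[n]$
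and $m=\max\{|\sigma_1|,\ldots,|\sigma_p|\}$. Then $c_m$ is the last entry of
$c$ of absolute value at most $p$, and $c_m=\sigma^{-1}(m)$.
\end{lemm}

\begin{proof}
Since $|\sigma^{-1}(m)|\le p$, it is enough to show that $c_m=\sigma^{-1}(m)$
and that $|c_k|>p$ for $k>m$.

Consider the A-code. Every letter to the left of $\pm m$ has smaller size, so
$a_m=\sigma^{-1}(m)$. For $k>m$, the letter $\pm k$ stands to the right of the
$p$ letters $\sigma_1,\ldots,\sigma_p$, all of smaller size, so $|a_k|>p$.

Consider the B-code. We have $|\sigma^{-1}(m)|\le p\le m$, so
$b_m=\sigma^{-1}(m)$. For $k>m$, the element $\sigma(b_k)$ is either $k$ or a
term of \eqref{search} outside $I_k$. Thus $|\sigma(b_k)|\ge k>m$, which forces
$|b_k|>p$.
\end{proof}

For example, $(-1,2,1,4,3,-5)$ is the A-code of $3\,\bar1\,5\,2\,\bar6\,4$ and
the B-code of $3\,2\,5\,4\,\bar6\,1$. Its last entry of absolute value at most
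$4$ is $c_5=3$. In both words, the largest of the first four letters is
therefore $5$, at place $3$.

\section{The bijection on signed permutations}

In this section, we prove the main theorem and derive its consequences.

We begin with the statistics. Let $\chi(P)$ be $1$ if $P$ is true and $0$
otherwise. For $\sigma\in B_n$ with factorization \eqref{fact}, put
\begin{align*}
\inv_B(\sigma)&=|\{(i,j):i<j,\ \sigma_i>\sigma_j\}|
               +|\{(i,j):i\le j,\ -\sigma_i>\sigma_j\}|,\\
\sor_B(\sigma)&=\sum_{k=1}^n\bigl(k-b_k-\chi(b_k<0)\bigr),\\
\Lmap\,\sigma&=\{i:\sigma_i>0,\ \sigma_i>|\sigma_j|\text{ for all }j<i\},\\
\Rmil\,\sigma&=\{\sigma_i:\sigma_i>0,\ \sigma_i<|\sigma_j|\text{ for all }j>i\},
\end{align*}
where $i,j\in[n]$. A cycle of the permutation $i\mapsto|\sigma_i|$ of $[n]$ is
\emph{balanced} if it contains an even number of elements $i$ with
$\sigma_i<0$. The least elements of the balanced cycles form the set
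$\Cyc\,\sigma$. Let $\nmin_B(\sigma)=n-|\Rmil\,\sigma|$ and
$\nmax_B(\sigma)=n-|\Lmap\,\sigma|$, and let $l'_B(\sigma)$ be the least number
of reflections with product $\sigma$.

\begin{lemm}\label{A}
If $\sigma$ has A-code $a$, then $\Rmil\,\sigma=\{k:a_k=k\}$ and
\[
\inv_B(\sigma)=\sum_{k=1}^n\bigl(k-a_k-\chi(a_k<0)\bigr).
\]
\end{lemm}

\begin{proof}
The equality $a_k=k$ says that the letter of size $k$ is positive and has no
letter of smaller size on its right. This is the first assertion.

Charge each pair counted by $\inv_B$ to the larger size $k$ of its letters.
Each of the $k-|a_k|$ letters of smaller size on the right of $\pm k$ gives one
pair. If $a_k>0$, there are no other pairs. If $a_k<0$, each of the $|a_k|-1$
letters of smaller size on the left gives two pairs, and $i=j$ gives one more.
The total is $k-a_k$ in the first case and $k-a_k-1$ in the second.
\end{proof}

\begin{lemm}\label{B}
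If $\sigma$ has B-code $b$, then $\Cyc\,\sigma=\{k:b_k=k\}$ and
$l'_B(\sigma)=n-|\Cyc\,\sigma|$.
\end{lemm}

\begin{proof}
The absolute values of the terms of \eqref{search} run backwards around the
cycle containing $k$. After one round, the term reached is $k$ if the cycle is
balanced and $\bar k$ if it is not. So $b_k=k$ exactly when the cycle is
balanced and has no element smaller than $k$.

It follows that \eqref{fact} contains $n-|\Cyc\,\sigma|$ reflections. To see
that fewer will not do, let $V$ be the $n$-dimensional space of real functions
$x$ on $I_n$ with $x(-i)=-x(i)$. We say that $\sigma$ fixes $x$ if
$x\circ\sigma=x$. Such a function vanishes on each unbalanced cycle, and on a
balanced cycle it is determined by one arbitrary value. So the functions fixed
by $\sigma$ have the free coordinates $x(k)$, $k\in\Cyc\,\sigma$. A reflection
$(c,k)$ fixes every solution of the single equation $x(c)=x(k)$. Hence, if
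$\sigma$ is a product of $r$ reflections, then $|\Cyc\,\sigma|\ge n-r$.
\end{proof}

We can now prove the theorem of Chen, Gong and Guo.

\begin{theo}\label{main}
The map $\psi=(\code{B})^{-1}\circ\code{A}$ is a bijection of $B_n$, and every
$\sigma\in B_n$ satisfies
\begin{align*}
(\inv_B,\Lmap,\Rmil)\,\sigma&=(\sor_B,\Lmap,\Cyc)\,\psi(\sigma),\\
(\inv_B,\nmin_B)\,\sigma&=(\sor_B,l'_B)\,\psi(\sigma).
\end{align*}
\end{theo}

\begin{proof}
By Proposition \ref{codes}, $\psi$ is a bijection. Let $c$ be the A-code of
$\sigma$, which is the B-code of $\psi(\sigma)$. A place $p$ belongs to $\Lmap$
exactly when the letter of largest size among the first $p$ is positive and
stands at $p$. By Lemma \ref{key}, for $\sigma$ and for $\psi(\sigma)$ alike,
this means that the last entry of $c$ of absolute value at most $p$ equals $p$.
So $\Lmap$ is preserved. The remaining equalities follow from Lemmas \ref{A}
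and \ref{B} and the definition of $\sor_B$.
\end{proof}

As $c_k$ runs over $I_k$, the number $k-c_k-\chi(c_k<0)$ takes each of the
values $0,1,\ldots,2k-1$ once, and it vanishes at $c_k=k$. Writing
$[r]_q=1+q+\cdots+q^{r-1}$ and summing over $\SE$, we recover Petersen's
formula
\[
\sum_{\sigma\in B_n}q^{\inv_B(\sigma)}t^{\nmin_B(\sigma)}
=\sum_{\sigma\in B_n}q^{\sor_B(\sigma)}t^{l'_B(\sigma)}
=\prod_{k=1}^n\bigl(1+t[2k]_q-t\bigr).
\]

The map $\mathbf i\colon\sigma\mapsto\sigma^{-1}$ preserves $\Cyc$ and
exchanges $\Lmap$ with $\Rmil$. It also preserves $\inv_B$, because $\inv_B$ is
the Coxeter length on $B_n$ \cite[Section 8.1]{BB}. Alternating $\mathbf i$
with $\psi^{\pm1}$, as in \cite{FH,CGG}, gives the following corollary.

\begin{coro}\label{pairs}
In each of the two chains below, all the pairs of statistics have the same
distribution over $B_n$:
\begin{gather*}
\tbinom{\Cyc}{\Rmil}\xrightarrow{\mathbf i}
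\tbinom{\Cyc}{\Lmap}\xrightarrow{\psi^{-1}}
\tbinom{\Rmil}{\Lmap}\xrightarrow{\mathbf i}
\tbinom{\Lmap}{\Rmil}\xrightarrow{\psi}
\tbinom{\Lmap}{\Cyc}\xrightarrow{\mathbf i}
\tbinom{\Rmil}{\Cyc},\\[4pt]
\tbinom{\sor_B}{l'_B}\xrightarrow{\psi^{-1}}
\tbinom{\inv_B}{\nmin_B}\xrightarrow{\mathbf i}
\tbinom{\inv_B}{\nmax_B}\xrightarrow{\psi}
\tbinom{\sor_B}{\nmax_B}.
\end{gather*}
\end{coro}

For either code, $\sigma$ has no minus signs exactly when all entries of the
code are positive; for the B-code this follows from \eqref{fact}. So $\psi$
restricts to the Foata--Han map $\phi$ on the symmetric group, and Theorem
\ref{main} and Corollary \ref{pairs} restrict to the results of type $A$.

Lemma \ref{key} also shows that $\psi$ preserves
$\max\{|\sigma_1|,\ldots,|\sigma_p|\}$ for each $p$. Hence, for
$r_1\le\cdots\le r_n$, it maps the set
$\{\sigma:|\sigma_p|\le r_p\text{ for all }p\}$ onto itself. Theorem
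\ref{main} therefore holds on each Ferrers board, as was shown in
\cite{Poz,ELW2}.

\section{The bijection on $D_n$}

In this section, we obtain the results of type $D$ from the lemmas already
proved.

Let $N(\sigma)$ be the number of negative letters of $\sigma$, and let $D_n$ be
the subgroup of $B_n$ on which $N$ is even. Put $s=(\bar1,1)$, so that
$\sigma s$ is $\sigma$ with the sign of its first letter changed. For $k\ge2$
and $c\in I_k$, let $t_{ck}=(c,k)$ if $c\ne\bar k$, and let
$t_{\bar kk}=(\bar k,k)\,s$. Each $t_{ck}$ is its own inverse. The elements
$t_{ck}$ with $c\ne k$ form the set $T^D$.

For $\sigma\in D_n$ with factorization \eqref{fact}, put
\[
\inv_D(\sigma)=\inv_B(\sigma)-N(\sigma),\qquad
\sor_D(\sigma)=\sum_{k=1}^n\bigl(k-b_k-2\chi(b_k<0)\bigr).
\]
Let $\tilde l'_D(\sigma)$ be the least number of elements of $T^D$ with product
$\sigma$. Let $\nmin_D(\sigma)$ count the letters other than $\bar1$ that are
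negative or have a letter of smaller size on their right. Equivalently, it
counts the $k$ with $2\le k\le n$ and $k\notin\Rmil\,\sigma$.

\begin{theo}\label{gf}
For $n\ge2$,
\[
\sum_{\sigma\in D_n}q^{\inv_D(\sigma)}t^{\nmin_D(\sigma)}
=\sum_{\sigma\in D_n}q^{\sor_D(\sigma)}t^{\tilde l'_D(\sigma)}
=\prod_{r=1}^{n-1}\bigl(1+q^rt+qt\,[2r]_q\bigr).
\]
\end{theo}

The bijection behind this theorem is built from the E-code and the F-code of
\cite{CGG}. For $\pi\in B_k$, let $\pi^*$ be whichever of $\pi$ and $\pi s$ lies
in $D_k$. Both codes of the element of $D_1$ are $(1)$. For $\sigma\in D_n$ with
$n\ge2$, the procedures of \cite{CGG} read
\begin{align*}
\code{E}\ \sigma&=\bigl(\code{E}\ \alpha(\sigma)^*,\ \sigma^{-1}(n)\bigr),\\
\code{F}\ \sigma&=\bigl(\code{F}\ \beta(\sigma)^*,\ \sigma^{-1}(n)\bigr).
\end{align*}
The star changes a sign in the first line exactly when $\sigma^{-1}(n)<0$. By
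\eqref{beta}, it does so in the second line exactly when
$\sigma^{-1}(n)=\bar n$. So the last entry tells us how to undo the step, and
both codes are injective. By counting, they are bijections from $D_n$ to
$\{c\in\SE:c_1=1\}$. Moreover, if $f$ is the F-code of $\sigma$, then
$\beta(\sigma)^*=\sigma\,t_{f_nn}$, and so
\begin{equation}\label{factD}
\sigma=t_{f_22}\,t_{f_33}\cdots t_{f_nn}.
\end{equation}

Call two sequences \emph{similar} if they differ at most in the signs of
entries equal to $\pm1$.

\begin{lemm}\label{similar}
For $\sigma\in D_n$, the E-code is similar to the A-code, and the F-code is
similar to the B-code.
\end{lemm}

\begin{proof}
We first compare $\pi$ with $\pi s$ for $\pi\in B_k$. Their A-codes are
similar, since the first letter has entry $\pm1$ and no other entry depends on
its sign. Their B-codes are similar too. Indeed, $(\pi s)^{-1}=s\pi^{-1}$, so
the sequences \eqref{search} for $\pi$ and $\pi s$ agree until they reach
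$\pm1$, and no later term is used.

Now all four codes of $\sigma$ end with $\sigma^{-1}(n)$. For $n\ge2$, the other
entries of the E-code form the E-code of $\alpha(\sigma)^*$. By induction, this
is similar to the A-code of $\alpha(\sigma)^*$, and hence to the A-code of
$\alpha(\sigma)$, which is $(a_1,\ldots,a_{n-1})$. The same argument with
$\beta$ applies to the F-code.
\end{proof}

For $c\in\SE$, put
\[
W(c)=\sum_{k=1}^n\bigl(k-c_k-2\chi(c_k<0)\bigr),\qquad
L(c)=|\{k\ge2:c_k\ne k\}|.
\]
The $k$th term of $W$ equals $k-1$ both for $c_k=1$ and for $c_k=-1$. Thus $W$
and $L$ take the same values on similar sequences.

\begin{prop}\label{D}
If $\sigma\in D_n$ has E-code $e$ and F-code $f$, then
\[
(\inv_D,\nmin_D)\,\sigma=(W,L)\,e,\qquad
(\sor_D,\tilde l'_D)\,\sigma=(W,L)\,f.
\]
\end{prop}

\begin{proof}
By Lemma \ref{similar}, we may evaluate $W$ and $L$ at the A-code $a$ and the
B-code $b$ in place of $e$ and $f$. Since $a$ has $N(\sigma)$ negative entries,
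Lemma \ref{A} gives $\inv_D(\sigma)=W(a)$ and $\nmin_D(\sigma)=L(a)$. By
definition, $\sor_D(\sigma)=W(b)$.

By \eqref{factD}, $\tilde l'_D(\sigma)\le L(f)$. For the reverse inequality, we
repeat the dimension count of Lemma \ref{B} in the $(n-1)$-dimensional space
$V_0=\{x\in V:x(1)=0\}$. Since $s$ fixes every function in $V_0$, the element
$t_{ck}$ fixes every $x\in V_0$ with $x(c)=x(k)$. So a product of $r$ elements
of $T^D$ fixes a subspace of $V_0$ of dimension at least $n-1-r$. The functions
in $V_0$ fixed by $\sigma$ have the free coordinates $x(k)$,
$k\in\Cyc\,\sigma\setminus\{1\}$, and there are $n-1-L(b)$ of these. Hence
$\tilde l'_D(\sigma)\ge L(b)=L(f)$.
\end{proof}

Since the two codes are bijections onto the same set, Proposition \ref{D}
yields the second theorem of Chen, Gong and Guo.

\begin{theo}
The map $\rho=(\code{F})^{-1}\circ\code{E}$ is a bijection of $D_n$, and every
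$\sigma\in D_n$ satisfies
\[
(\inv_D,\nmin_D)\,\sigma=(\sor_D,\tilde l'_D)\,\rho(\sigma).
\]
\end{theo}

For example, $\sigma=3\,\bar1\,5\,2\,\bar6\,4$ has E-code $(1,2,-1,4,3,-5)$,
which is similar to the A-code found in Section 2. We get
$\rho(\sigma)=t_{\bar13}\,t_{35}\,t_{\bar56}=\bar3\,2\,5\,4\,\bar6\,1$, and both
pairs of statistics equal $(13,3)$.

\begin{proof}[Proof of Theorem \ref{gf}]
By Proposition \ref{D}, both sums equal $\sum q^{W(c)}t^{L(c)}$, taken over all
$c\in\SE$ with $c_1=1$. For $k\ge2$, the $k$th term of $W$ takes the values
$0,\ldots,k-1$ on the positive elements of $I_k$ and the values
$k-1,\ldots,2k-2$ on the negative ones, and it vanishes only at $c_k=k$. So the
entry $c_k$ contributes the factor $1+q^{k-1}t+qt\,[2k-2]_q$. Setting $r=k-1$
gives the stated product.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BB} A. Bj\"orner and F. Brenti, Combinatorics of Coxeter Groups,
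Springer, New York, 2005.

\bibitem{Carter} R.W. Carter, Conjugacy classes in the Weyl group, Compositio
Math. 25 (1972) 1--59.

\bibitem{CGG} W.Y.C. Chen, G.Z. Gong and J.J.F. Guo, The sorting index and
permutation codes, Adv. Appl. Math. 50 (2013) 367--389. Theorem numbers refer
to arXiv:1206.0503.

\bibitem{ELW1} S.-P. Eu, Y.-H. Lo and T.-L. Wong, The sorting index and
set-valued joint equidistributions of $\mathcal B_n$ and $\mathcal D_n$,
arXiv:1403.2169.

\bibitem{ELW2} S.-P. Eu, Y.-H. Lo and T.-L. Wong, The sorting index on colored
permutations and even-signed permutations, Adv. Appl. Math. (2015),
arXiv:1409.8093.

\bibitem{FH} D. Foata and G.-N. Han, New permutation coding and
equidistribution of set-valued statistics, Theoret. Comput. Sci. 410 (2009)
3743--3750.

\bibitem{Petersen} T.K. Petersen, The sorting index, Adv. Appl. Math. 47 (2011)
615--630.

\bibitem{Poz} S. Poznanovi\'c, Cycles and sorting index for matchings and
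restricted permutations, arXiv:1206.1301.

\bibitem{Wilson} M.C. Wilson, An interesting new Mahonian permutation
statistic, Electron. J. Combin. 17 (2010) R147.

\end{thebibliography}
\end{document}
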